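\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sg}{sg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf On the Exact Size of Kakeya Sets in Heisenberg Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract.}
Let $h(r)=r^3\varphi(r)$ be a gauge function with $\varphi$ nonincreasing.
We prove that all Kakeya sets in the first Heisenberg group have positive
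Hausdorff $h$-measure if and only if $\int_0\varphi(r)^{-1/2}\,dr/r<\infty$.
This gives the optimal form of Liu's dimension bound and answers his question on
Kakeya sets of zero $3$-dimensional measure. We also show that the least number
of $\delta$-balls needed to cover a Kakeya set is comparable to
$\delta^{-3}(\log\frac1\delta)^{-2}$. In the $n$-th Heisenberg group, we deduce
the sharp dimension bound $2n+1$ from the Kakeya conjecture in $\R^{2n+1}$, a
proof of which was recently announced.
\end{minipage}
\end{center}

\section{Introduction}

A subset of $\R^m$ containing a unit segment in each direction is called a
Kakeya set, and the Kakeya conjecture predicts that its Hausdorff dimension is
$m$. This was proved by Davies \cite{D} for $m=2$ and by Wang--Zahl \cite{WZ} for
$m=3$. In the plane, finer information is available: Keich \cite{K} found the
least possible area of the $\delta$-neighbourhood of a Kakeya set, and
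Hausdorff measures with logarithmic gauges were studied in \cite{K,CYZ}.

Liu \cite{L} introduced the following analogue in the Heisenberg group $\HH^n$.
We write $\HH=\HH^1$, and $I_e=\{(se,0):|s|<\frac12\}$ for $e\in S^{2n-1}$.
Balls, measures and dimensions in $\HH^n$ refer to the Kor\'anyi metric, which is
recalled in Section 2.

\begin{defn}
We call $E\subset\HH^n$ a Kakeya set if it contains a left translate of $I_e$ for
each $e\in S^{2n-1}$.
\end{defn}

Liu proved that Kakeya sets in $\HH$ have Hausdorff dimension at least $3$, and
asked whether their $3$-dimensional measure can vanish \cite[Theorem 1.2 and
Problem 1.3]{L}. F\"assler--Pinamonti--Wald \cite{FPW} recovered the dimension
bound from the inequality
\begin{equation}\label{fpw}
\|M_\delta g\|_{L^3(S^1)}\le C_\eps\,\delta^{-1/3-\eps}\|g\|_{L^3(\HH)},
\qquad \eps>0,
\end{equation}
where $M_\delta g(e)$ is the supremum over $q\in\HH$ of the averages of $|g|$ on
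the $\delta$-neighbourhood of $qI_e$. Their proof rests on the extension by
Pramanik--Yang--Zahl \cite{PYZ} of Wolff's circular maximal theorem \cite{W},
which carries a loss $\delta^{-\eps}$. Bilinear, geodesic and finite field
variants are treated in \cite{G}, \cite{C} and \cite{PPTX} respectively.

We determine what happens at the critical dimension. By a \emph{gauge} we mean a
positive nondecreasing function $h$ on $(0,1]$ with $h(0+)=0$, and $\cH^h$ is the
associated Hausdorff measure. Our main result is the following.

\begin{thm}\label{t:gauge}
Let $h(r)=r^3\varphi(r)$ be a gauge with $\varphi$ nonincreasing.
\begin{enumerate}
\item[(1)] If $\displaystyle\int_0^1\frac{dr}{r\sqrt{\varphi(r)}}<\infty$, then
$\cH^h(E)=\infty$ for every Kakeya set $E\subset\HH$.
\item[(2)] If this integral diverges, then $\cH^h(E)=0$ for some compact Kakeya
set $E\subset\HH$.
\end{enumerate}
\end{thm}

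Liu's theorem corresponds to $\varphi(r)=r^{-\eps}$, and the case $\varphi=1$
answers his question affirmatively. For
$h(r)=r^3(\log\frac1r)^2(\log\log\frac1r)^a$ near $0$, all Kakeya sets have
positive measure exactly when $a>2$.

We also obtain sharp results at a single scale. Let $N(E,\delta)$ be the least
number of balls of radius $\delta$ that cover $E$.

\begin{thm}\label{t:cover}
Every Kakeya set $E\subset\HH$ satisfies
$N(E,\delta)\gtrsim\delta^{-3}(\log\frac1\delta)^{-2}$ for $0<\delta\le\frac12$.
There is a compact Kakeya set which satisfies the reverse inequality for all
such $\delta$.
\end{thm}

\begin{thm}\label{t:max}
For every Borel set $A\subset\HH$ and $0<\delta\le\frac12$,
\[
\|M_\delta\chi_A\|_{L^3(S^1)}\lesssim
\delta^{-1/3}\big(\log\tfrac1\delta\big)^{2/3}|A|^{1/3},
\]
and the factor $\delta^{-1/3}(\log\frac1\delta)^{2/3}$ is optimal.
\end{thm}

In higher dimensions, let $D_m$ be the infimum of the Euclidean Hausdorff
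dimensions of Kakeya sets in $\R^m$. By Keleti--M\'ath\'e \cite{KM}, it does not
matter whether these sets are required to be compact.

\begin{thm}\label{t:high}
Let $n\ge1$.
\begin{enumerate}
\item[(1)] Every Kakeya set in $\HH^n$ has Hausdorff dimension at least
$2D_{2n+1}-(2n+1)$.
\item[(2)] Let $h(r)=r^{2n+1}\varphi(r)$ be a gauge with $\varphi$ nonincreasing
and $\int_0^1\varphi(r)^{-1/(2n)}\,dr/r=\infty$. Then $\cH^h(E)=0$ for some
compact Kakeya set $E\subset\HH^n$.
\end{enumerate}
\end{thm}

A recent manuscript of OpenAI \cite{O} (see also the exposition \cite{XW})
presents a proof of the local smoothing conjecture for the Euclidean wave
equation in all dimensions. That conjecture is known to imply $D_m=m$; see
\cite[Section 4]{S}. Hence the following corollary applies to every $n$, granted
\cite{O}. We have not verified that manuscript, and no proof below uses it.

\begin{cor}
If $D_{2n+1}=2n+1$, then every Kakeya set in $\HH^n$ has Hausdorff dimension at
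least $2n+1$, and this bound is attained.
\end{cor}

Some Euclidean input is unavoidable here. If $K\subset\R^{2n}$ is a Kakeya set,
then $K\times\R$ is a Kakeya set in $\HH^n$ of dimension at most $\dim K+2$, so
the conclusion of the corollary implies $D_{2n}\ge2n-1$.

Let us describe the method. As in \cite{L,FPW}, we project horizontal lines to
parabolas. The main new ingredient is Proposition \ref{p:par}, a Wolff-type
inequality for parabolas with the sharp logarithmic factor. Its proof is
self-contained and counts four-cycles of intersecting parabolas with signs. Such
signed counts go back to Pinchasi--Radoi\v ci\'c \cite{PR} and Marcus--Tardos
\cite{MT}, whose theorem was brought into this subject in \cite{PYZ}. The idea of
splitting each ordered neighbourhood into just two halves is due to
Janzer--Janzer--Methuku--Tardos \cite{JJMT}. We carry out a continuous version of
this count, in which all angles of intersection are treated at once; this is what
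avoids further logarithms. The examples are Perron trees with a moving pivot, in
the tradition of \cite{K,KW,YZ}, built directly in the Kor\'anyi metric.

The following two questions are not settled by our arguments.

\begin{prob}
Is the integral condition in Theorem \ref{t:high}(2) necessary when $n\ge2$?
Does the bound of Theorem \ref{t:max} hold for all functions in $L^3(\HH)$?
\end{prob}

Section 2 fixes notation and states the inequality for parabolas, which is proved
in Section 3. Section 4 contains the lower bounds in $\HH$, Section 5 the
examples, and Section 6 the lower bound in $\HH^n$.

\section{Preliminaries}

We identify $\HH^n$ with $\R^{2n}\times\R$ and write $z=(x,y)\in\R^n\times\R^n$.
The product and the Kor\'anyi metric are
\[
(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12\omega(z,z')\big),\qquad
d_\HH(q,q')=\|q'^{-1}q\|,
\]
where $\omega(z,z')=x\cdot y'-x'\cdot y$ and $\|(z,t)\|=(|z|^4+16t^2)^{1/4}$.
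Balls $B(q,r)$ are closed, and $|\cdot|$ also denotes Lebesgue measure. The
constants implicit in $\lesssim$ depend at most on $n$, unless indicated
otherwise. Our gauges satisfy $h(2r)\lesssim h(r)$. Hence, up to a constant
factor, $\cH^h$ may be computed from the sums $\sum_ih(r_i)$ over covers by balls
$B(q_i,r_i)$.

In $\HH$ we use the projection
\[
P(x,y,t)=\big(x,\tfrac12xy-t\big)\in\R^2 .
\]
The next lemma collects elementary facts, in the spirit of \cite{L,FPW}.

\begin{lem}\label{l:proj}
\begin{enumerate}
\item[(1)] Let $e\in S^1$ have slope $2\beta$ with $|\beta|\le1$, and let
$q\in\HH$. Then $P(qI_e)$ is the graph of a polynomial
$f(s)=\beta s^2+as+a'$ over an interval of length between $\frac13$ and $1$, and
$y=f'(x)$ on $qI_e$.
\item[(2)] For $q=(x,y,t)$,
\[
P(B(q,r))\subset P(q)+\{(u,yu+u'):|u|\le r,\ |u'|\le r^2/2\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The line containing $qI_e$ has the form
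$s\mapsto(s,2\beta s+a,-\frac12as-a')$, and $s$ ranges over an interval of length
$(1+4\beta^2)^{-1/2}$ on $qI_e$. This gives (1). For (2), compute
\begin{equation}\label{shear}
P\big(q\,(u,v,t')\big)=P(q)+\big(u,\ yu+\tfrac12uv-t'\big),
\end{equation}
and note that $|uv|\le r^2/2$ and $|t'|\le r^2/4$ when $\|(u,v,t')\|\le r$.
\end{proof}

For an integrable function $F:\R^2\to[0,1]$, $0<\eps\le\frac12$ and
$\beta\in[-1,1]$, put
\[
W_\eps F(\beta)=\sup_{f,J}\frac1{2\eps}\int_J\int_{-\eps}^{\eps}
F(s,f(s)+u)\,du\,ds .
\]
The supremum is over all polynomials $f(s)=\beta s^2+as+a'$ and all intervals $J$
of length at most $2$. The function $W_\eps F$ is lower semicontinuous and at most
$2$.

\begin{prop}\label{p:par}
We have
$\displaystyle\int_{-1}^1(W_\eps F)^3\,d\beta\lesssim
\big(\log\tfrac1\eps\big)^2\int_{\R^2}F$.
\end{prop}

With $\eps^{-\eta}$, $\eta>0$, in place of the logarithm, this follows from
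\cite{PYZ} or \cite{Z}. Yang--Zhong \cite{YZ} constructed a set containing an arc
of a parabola of every aperture in $[1,2]$ whose $\eps$-neighbourhood has area
$O((\log\frac1\eps)^{-2})$. After a rescaling, Proposition \ref{p:par} shows that
their construction is optimal.

\section{Proof of Proposition \ref{p:par}}

\emph{Step 1. Counting four-cycles.}

Let $(X,\mu)$ and $(Y,\nu)$ be finite measure spaces. Let $(f_\xi)_{\xi\in X}$
and $(g_\eta)_{\eta\in Y}$ be measurable families of polynomials of degree at most
two, such that the coefficient of $s^2$ in $f_\xi-g_\eta$ always lies in $[1,5]$.
We call $(\xi,\eta)$ an \emph{edge} if $f_\xi-g_\eta$ has two distinct real roots.
In that case
\[
f_\xi(s)-g_\eta(s)=c\big((s-v)^2-r^2\big),\qquad c\in[1,5],\quad r>0,
\]
where $c,v,r$ are functions of the edge. Fix a sign, and let $z=v\pm r$ be the
corresponding root. A bounded measurable function $K\ge0$ on $X\times Y$,
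vanishing off the edges, is \emph{admissible} if $K\le1/r$ and
\begin{equation}\label{dens}
\int_YK(\xi,\eta)\psi(z(\xi,\eta))\,d\nu(\eta)\le\int_\R\psi,\qquad
\int_XK(\xi,\eta)\psi(z(\xi,\eta))\,d\mu(\xi)\le\int_\R\psi
\end{equation}
for every Borel function $\psi\ge0$, every $\xi$ in the first inequality, and
every $\eta$ in the second. Define
\[
\deg\xi=\int_YK(\xi,\eta)\,d\nu(\eta),\qquad
\deg\eta=\int_XK(\xi,\eta)\,d\mu(\xi),\qquad
G=\iint K\,d\mu\,d\nu .
\]
Let $\sg u=1$ for $u\ge0$ and $\sg u=-1$ for $u<0$, and set
\[
S(\eta,\eta')=\int_XK(\xi,\eta)K(\xi,\eta')
\sg\big(v(\xi,\eta')-v(\xi,\eta)\big)\,d\mu(\xi).
\]

\medskip\noindent
\textsc{Claim I:} \emph{If $K$ is admissible and all degrees are at most
$\Delta$, then $\|S\|_{L^2(Y\times Y)}^2\lesssim\Delta G$.}

\begin{proof}[Proof of \textsc{Claim I}]
Introduce the companion function
\[
S'(\xi,\xi')=\int_YK(\xi,\eta)K(\xi',\eta)
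\sg\big(v(\xi',\eta)-v(\xi,\eta)\big)\,d\nu(\eta).
\]
We use the subscripts $1,2,3,4$ for evaluation at the edges
\[
(\xi,\eta),\qquad(\xi,\eta'),\qquad(\xi',\eta'),\qquad(\xi',\eta),
\]
in this order. Expanding the squares gives
\[
\|S\|_2^2+\|S'\|_2^2=\int K_1K_2K_3K_4
\big[\sg(v_2-v_1)\sg(v_3-v_4)+\sg(v_4-v_1)\sg(v_3-v_2)\big],
\]
where the integral is over $X^2\times Y^2$. Put
\[
A_1=(v_2-v_1)(v_4-v_1),\qquad A_3=(v_2-v_3)(v_4-v_3).
\]
If $A_1A_3<0$, then the product of the four signs is $-1$, and the bracket
vanishes. The interchanges $\xi\leftrightarrow\xi'$ and
$\eta\leftrightarrow\eta'$ preserve $A_1A_3$, and together they permute the four
edges transitively. Therefore
\begin{equation}\label{bad}
\|S\|_2^2\le8\int_\Omega K_1K_2K_3K_4,\qquad
\Omega=\{A_1A_3\ge0,\ r_1\ge r_2,r_3,r_4\}.
\end{equation}

We now use that the curves are parabolas. The polynomials
$p_k(s)=c_k((s-v_k)^2-r_k^2)$ satisfy $p_1+p_3=p_2+p_4$. Apply to this identity
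the linear functional given by
\[
s^2\mapsto v_2v_4,\qquad s\mapsto\tfrac12(v_2+v_4),\qquad1\mapsto1 .
\]
It sends $p_k$ to $c_k((v_2-v_k)(v_4-v_k)-r_k^2)$, so
\[
c_1A_1+c_3A_3=c_1r_1^2+c_3r_3^2-c_2r_2^2-c_4r_4^2 .
\]
On $\Omega$ the two terms on the left do not have opposite signs. Hence
\begin{equation}\label{key}
|v_2-v_3|\,|v_4-v_3|\le10r_1^2\qquad\text{on }\Omega .
\end{equation}
We cover $\Omega$ by three parts, and in each we use $K_1\le1/r_1$.

(a) Suppose that $|z_4-z_3|\le4\max(r_3,r_4)$. Bound $K_1$ by
$1/\max(r_3,r_4)$ and discard the other restrictions in $\Omega$. Then $\xi$
occurs only in $K_2$, whose integral in $\xi$ is at most $\Delta$. What remains is
symmetric in $\eta$ and $\eta'$, so we may assume $r_3\ge r_4$ at the cost of a
factor $2$. By \eqref{dens}, the contribution is at most
\[
2\Delta\iint\frac{K_3}{r_3}
\Big(\int_YK_4\,\chi_{\{|z_4-z_3|\le4r_3\}}\,d\nu(\eta)\Big)
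d\mu(\xi')\,d\nu(\eta')\le16\Delta G .
\]

(b) Suppose that $|z_2-z_3|\le4\max(r_2,r_3)$. The same argument, with the roles
of $X$ and $Y$ exchanged, gives the same bound.

(c) On the rest of $\Omega$ we have $|v_k-v_3|\ge\frac12|z_k-z_3|$ for $k=2,4$,
because $|z-v|=r$. Thus \eqref{key} gives
$K_1\lesssim|z_2-z_3|^{-1/2}|z_4-z_3|^{-1/2}$. For fixed $(\xi',\eta')$,
\eqref{dens} and the degree bound yield
\[
\int_XK_2\,|z_2-z_3|^{-1/2}\,d\mu(\xi)
\le\int_{-\Delta}^{\Delta}|s|^{-1/2}\,ds+\Delta^{-1/2}\deg\eta'
\le5\Delta^{1/2}.
\]
Likewise $\int_YK_4|z_4-z_3|^{-1/2}\,d\nu(\eta)\le5\Delta^{1/2}$. Integrating the
product of these bounds against $K_3$, we see that this part also contributes
$O(\Delta G)$. The claim follows from \eqref{bad}.
\end{proof}

\noindent
\textsc{Claim II:} \emph{Every admissible $K$ satisfies $G\lesssim M^{3/2}$, where
$M=\mu(X)+\nu(Y)$.}

\begin{proof}[Proof of \textsc{Claim II}]
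Assume first that all degrees are at most $\Delta$. We show that
\begin{equation}\label{reg}
G^3\lesssim\Delta\,\mu(X)^2\nu(Y)^2 .
\end{equation}
For $\deg\xi>0$, let $s_\xi$ be the smallest median of $v(\xi,\cdot)$ with respect
to the measure $K(\xi,\cdot)\,d\nu$; otherwise let $s_\xi=0$. Put
\[
K^{(1)}=K\chi_{\{v\le s_\xi\}},\qquad K^{(2)}=K\chi_{\{v\ge s_\xi\}}.
\]
Then $\int K^{(j)}(\xi,\cdot)\,d\nu\ge\frac12\deg\xi$ for $j=1,2$. Replace $Y$ by
two disjoint copies $Y_1,Y_2$ of itself, and consider the kernel equal to
$\frac12K^{(j)}$ on $X\times Y_j$. It is admissible, its degrees are at most
$\Delta$, and its integral is at most $G$. Let $\widetilde S$ be the associated
function $S$. For $\eta\in Y_1$ and $\eta'\in Y_2$, the sign in the definition of
$\widetilde S$ equals $+1$ wherever the integrand is nonzero. By Cauchy--Schwarz
and \textsc{Claim I},
\[
\frac{G^2}{16\mu(X)}\le\frac1{16}\int_X(\deg\xi)^2\,d\mu
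\le\iint_{Y_1\times Y_2}\widetilde S
\le\nu(Y)\|\widetilde S\|_2\lesssim\nu(Y)(\Delta G)^{1/2}.
\]
This proves \eqref{reg}.

In general $G$ is finite, and we may assume $G>0$. Let
$D(\xi,\eta)=\max(\deg\xi,\deg\eta)$. Let $G_0$ be the integral of $K$ over
$\{D\le G/M\}$, and for $k\ge1$ let $G_k$ be its integral over
$\{2^{k-1}G/M<D\le2^kG/M\}$. The restriction of $K$ to the $k$-th set is
admissible and has degrees at most $2^kG/M$. For $k\ge1$, split this set in two
according to which of $\xi,\eta$ attains the maximum $D$. By Chebyshev's
inequality, that variable ranges over a set of measure at most $2^{1-k}M$.
Applying \eqref{reg} to each piece, we obtain
\[
G_k^3\lesssim(2^kG/M)(2^{-k}M)^2M^2=2^{-k}GM^3,\qquad k\ge0 .
\]
Hence $G=\sum_kG_k\lesssim G^{1/3}M$, as required.
\end{proof}

\emph{Step 2. A bilinear inequality.}

For a finite family $\cF$ of polynomials of degree at most two, with weights
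$a_f\ge0$, write
\[
m_\cF(s,\tau)=\sum_{f\in\cF}a_f\,\chi_{\{|\tau-f(s)|\le\eps\}} .
\]

\noindent
\textsc{Claim III:} \emph{Let $\cF,\cG$ be two such families and $\theta>0$.
Suppose that the coefficient of $s^2$ in $f-g$ lies in $[\theta,5\theta]$ for all
$f\in\cF$ and $g\in\cG$. Then}
\[
\int_{\R^2}\min(1,m_\cF)\min(1,m_\cG)\lesssim
\theta^{-1/2}\Big(\eps\sum_{f\in\cF}a_f+\eps\sum_{g\in\cG}a_g\Big)^{3/2}.
\]

\begin{proof}[Proof of \textsc{Claim III}]
The substitution $s\mapsto\theta^{-1/2}s$ reduces us to $\theta=1$. Let
$X=\cF\times[-\eps,\eps]$, with the measure $a_f\,du$ on each
$\{f\}\times[-\eps,\eps]$, and let $f_{(f,u)}=f+u$. Define $Y$ and $g_\eta$ from
$\cG$ in the same way. Put
\[
w=\frac1{\max(1,m_\cF)\max(1,m_\cG)},\qquad
K_\pm(\xi,\eta)=\frac{w(z_\pm,f_\xi(z_\pm))}{2cr},\qquad z_\pm=v\pm r,
\]
with $K_\pm=0$ off the edges. Clearly $K_\pm\le1/r$.

Fix $\xi\in X$ and $g\in\cG$. On each of the two half-lines where $f_\xi-g$ is
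monotone, substitute $u=f_\xi(s)-g(s)$. Then $s$ is a root of $f_\xi-(g+u)$, and
$|du/ds|=2cr$. Summing over $g$, we get
\begin{equation}\label{cov}
\sum_\pm\int_YK_\pm(\xi,\eta)\psi(z_\pm)\,d\nu(\eta)
=\int_\R(w\,m_\cG)(s,f_\xi(s))\,\psi(s)\,ds .
\end{equation}
Since $wm_\cG\le1$, the first inequality in \eqref{dens} holds for $K_+$ and
$K_-$. The second follows in the same way from $wm_\cF\le1$. Thus
$K_\pm\chi_{\{r\ge r_0\}}$ is admissible for every $r_0>0$. By \textsc{Claim II}
and monotone convergence, $\iint K_\pm\lesssim(\mu(X)+\nu(Y))^{3/2}$. Finally,
integrating \eqref{cov} over $X$ with $\psi=1$ gives
\[
\sum_\pm\iint K_\pm=\int_{\R^2}w\,m_\cF m_\cG
=\int_{\R^2}\min(1,m_\cF)\min(1,m_\cG).\qedhere
\]
\end{proof}

\emph{Step 3. Conclusion.}

Divide $[-1,1]$ into consecutive intervals of length $\eps$, the last possibly
shorter. In each of them choose a point $\beta_j$, a polynomial $f_j$ with
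$s^2$-coefficient $\beta_j$, and an interval $J_j$ with $|J_j|\le2$, so that
\[
\alpha_j=\frac1{2\eps}\int_{T_j}F,\qquad
T_j=\{(s,\tau):s\in J_j,\ |\tau-f_j(s)|\le\eps\},
\]
is at least half the supremum of $W_\eps F$ on that interval. Treating even and
odd $j$ separately, we may assume that the $\beta_j$ are $\eps$-separated. It
suffices to bound
\[
\Sigma=2\eps\sum_j\alpha_j^3=\int_{\R^2}F\sum_j\alpha_j^2\chi_{T_j}.
\]
Let $\lambda\ge4$ and $a_j=\alpha_j^2/\lambda\in[0,1]$. For an interval $I$, let
$m_I$ be the function $m_\cF$ of the family $\{f_j:\beta_j\in I\}$ with weights
$a_j$. Let $\mathcal P$ be the set of pairs $(I,I')$ of half-open dyadic intervals
of a common length $\theta\in(\eps/4,1]$ with $I'=I+k\theta$ for some
$k\in\{2,3,4\}$. We assert that, at every point $p\in\R^2$,
\begin{equation}\label{point}
\sum_ja_j\chi_{T_j}\le1+\sum_{(I,I')\in\mathcal P}\min(1,m_I)\min(1,m_{I'}).
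\end{equation}

To see this, select each $\beta_j$ with $p\in T_j$ independently, with probability
$a_j$. Let $b_1<\dots<b_N$ be the selected numbers. For $i<N$, take the dyadic
$\theta$ with $2\theta\le b_{i+1}-b_i<4\theta$. Then $(b_i,b_{i+1})\in I\times I'$
for a pair $(I,I')\in\mathcal P$ of length $\theta$. Different $i$ give different
pairs, since $I$ lies to the left of $I'$. So at least $N-1$ pairs have a selected
number in both intervals. For a given pair, this event has probability at most
$\min(1,m_I(p))\min(1,m_{I'}(p))$. Taking expectations proves \eqref{point}.

Let $(I,I')\in\mathcal P$ have length $\theta$. Then $I\cup I'$ contains
$O(\theta/\eps)$ of the $\beta_j$, so \textsc{Claim III} and H\"older's inequality
give
\[
\int_{\R^2}\min(1,m_I)\min(1,m_{I'})
\lesssim\theta^{-1/2}\Big(\eps\sum_{\beta_j\in I\cup I'}a_j\Big)^{3/2}
\lesssim\eps\sum_{\beta_j\in I\cup I'}a_j^{3/2}.
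\]
Each $\beta_j$ lies in $I\cup I'$ for $O(\log\frac1\eps)$ pairs. Multiply
\eqref{point} by $\lambda F$, integrate, and use $F\le1$. This yields, with an
absolute constant $C$,
\[
\Sigma\le\lambda\int F+C\lambda^{-1/2}\big(\log\tfrac1\eps\big)\Sigma .
\]
Choosing $\lambda=\max\{4,(2C\log\frac1\eps)^2\}$, we obtain
$\Sigma\le2\lambda\int F$. This proves the proposition.\qed

\section{Proofs of the lower bounds in $\HH$}

To a ball $B=B(q,r)$ with $q=(x,y,t)$ we attach the parallelogram
\[
R(B)=P(q)+\{(u,yu+u'):|u|\le r,\ |u'|\le r^2\},\qquad|R(B)|=4r^3 .
\]
By Lemma \ref{l:proj}(2),
\begin{equation}\label{thick}
P(B)+\{0\}\times[-\eps,\eps]\subset R(B)\qquad\text{whenever }\eps\le r^2/2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:gauge}(1)]
Let $\rho_k=2^{-2^k}$. Cover $E$ by balls $B_i$ of radii
$0<r_i\le\rho_{k_0}$, where $k_0\ge1$, and assume $\sum_ih(r_i)<\infty$. We group
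the radii doubly exponentially, as in the Euclidean argument of Bourgain and
Keich (see \cite{K}). For $k\ge k_0$ put
\[
\mathcal I_k=\{i:\rho_{k+1}<r_i\le\rho_k\},\quad
H_k=\sum_{i\in\mathcal I_k}h(r_i),\quad
F_k=\bigcup_{i\in\mathcal I_k}R(B_i),\quad
\eps_k=\tfrac12\rho_{k+1}^2 .
\]
Since $\varphi$ is nonincreasing, $|F_k|\le4H_k/\varphi(\rho_k)$.

Let $|\beta|\le1$. By Lemma \ref{l:proj}(1), $P(E)$ contains the graph of a
polynomial $f$ with $s^2$-coefficient $\beta$ over an interval $J$ with
$\frac13\le|J|\le1$. By \eqref{thick}, for each $s\in J$ the segment
$\{s\}\times[f(s)-\eps_k,f(s)+\eps_k]$ lies in $F_k$ for some $k$. Hence
$\sum_kW_{\eps_k}\chi_{F_k}(\beta)\ge\frac13$. Integrate in $\beta$, and apply
Proposition \ref{p:par} and H\"older's inequality. Since
$\log\frac1{\eps_k}\lesssim2^k$, we find
\[
1\lesssim\sum_{k\ge k_0}\Big(\frac{4^kH_k}{\varphi(\rho_k)}\Big)^{1/3}
\le\Big(\sum_{k\ge k_0}\frac{2^k}{\sqrt{\varphi(\rho_k)}}\Big)^{2/3}
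\Big(\sum_ih(r_i)\Big)^{1/3}.
\]
Moreover $2^k\varphi(\rho_k)^{-1/2}\lesssim
\int_{\rho_k}^{\rho_{k-1}}\varphi(r)^{-1/2}\,dr/r$. Therefore
\[
\sum_ih(r_i)\gtrsim
\Big(\int_0^{\rho_{k_0-1}}\frac{dr}{r\sqrt{\varphi(r)}}\Big)^{-2},
\]
and the right side tends to infinity with $k_0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:cover}]
Cover $E$ by $N$ balls of radius $\delta$, and let $F$ be the union of their
parallelograms. As above, $W_{\delta^2/2}\chi_F\ge\frac13$ on $[-1,1]$.
Proposition \ref{p:par} gives $1\lesssim(\log\frac1\delta)^2N\delta^3$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{t:max}]
We may assume $|A|<\infty$. Rotations about the $t$-axis are isometric
automorphisms, so it suffices to consider directions $e$ of slope $2\beta$ with
$|\beta|\le1$. We use the coordinates $(x,y,\tau)$, where $\tau=\frac12xy-t$; they
preserve Lebesgue measure. Let $T$ be the $\delta$-neighbourhood of $qI_e$, so
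that $|T|\gtrsim\delta^3$, and let $f$ be as in Lemma \ref{l:proj}(1). By
\eqref{shear}, there is an interval $J$ with $|J|\le2$ such that
\[
T\subset\{x\in J,\ |y-f'(x)|\le3\delta,\ |\tau-f(x)|\le2\delta^2\}.
\]
Define $F(x,\tau)=\min\{1,(6\delta)^{-1}|\{y:(x,y,\tau)\in A\}|\}$. By Fubini's
theorem,
\[
|A\cap T|\le24\delta^3\,W_{2\delta^2}F(\beta)\qquad\text{and}\qquad
\int F\le\frac{|A|}{6\delta}.
\]
Thus $M_\delta\chi_A(e)\lesssim W_{2\delta^2}F(\beta)$, and Proposition
\ref{p:par} completes the proof.
\end{proof}

\section{Proofs of sharpness}

\emph{Step 1. A tree of horizontal lines in $\HH^n$.}

On $S^{2n-1}$ consider the metric
\[
\varrho(e,e')=d_\HH((e,0),(e',0))=\big(|e-e'|^4+4\omega(e,e')^2\big)^{1/4}.
\]
For $\rho\le1$, the $\varrho$-ball of radius $\rho$ about $e$ contains all $e'$
with $|e-e'|\le\rho/2$ and $|\omega(e,e')|\le\rho^2/4$. So it has surface measure
$\gtrsim\rho^{2n}$. For $k\ge0$, let $S_k$ be a maximal $2^{-k}$-separated subset
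of $(S^{2n-1},\varrho)$; then $\#S_k\lesssim2^{2nk}$. For $k\ge1$, give each
$e\in S_k$ a parent $\hat e\in S_{k-1}$ with $\varrho(e,\hat e)\le2^{1-k}$.

Let $(\ell_k)_{k\ge1}$ be a sequence in $[0,1]$ with $\sum_k\ell_k=\infty$, whose
nonzero terms are nonincreasing. Let a point travel back and forth across
$[-\frac12,\frac12]$ at unit speed, and let $s_k$ be its position at time
$\ell_1+\dots+\ell_{k-1}$. Put
\[
J_k=[s_k-\ell_k,s_k+\ell_k]\cap[-\tfrac12,\tfrac12].
\]
If $\ell_a+\dots+\ell_b\ge2$, then the intervals $J_k$ with $a\le k\le b$ and
$\ell_k>0$ cover $[-\frac12,\frac12]$.

For $e\in S_k$ we define a horizontal line $\gamma_{k,e}$ with direction $e$ by
\[
\gamma_{0,e}(s)=(se,0),\qquad
\gamma_{k,e}(s)=\gamma_{k-1,\hat e}(s_k)\cdot((s-s_k)e,0).
\]
By left invariance and homogeneity of the metric,
\begin{equation}\label{step}
d_\HH\big(\gamma_{k,e}(s),\gamma_{k-1,\hat e}(s)\big)
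=|s-s_k|\,\varrho(e,\hat e)\le2^{1-k}|s-s_k| .
\end{equation}
A \emph{branch} is a sequence $e_k\in S_k$ with $e_{k-1}=\hat e_k$. Along a
branch, the $e_k$ converge to some $e$. By \eqref{step}, the lines
$\gamma_{k,e_k}$ converge on $[-\frac12,\frac12]$, uniformly in $s$ and in the
branch, to a segment $\gamma(s)=\gamma(0)\cdot(se,0)$. Let $E$ be the union of
these closed segments. The space of branches is compact in the product topology,
so $E$ is compact. Every $e\in S^{2n-1}$ is the limit of a branch: take points of
$S_k$ within $2^{-k}$ of $e$, and apply a diagonal argument to their ancestors.
Hence $E$ is a Kakeya set.

For $\ell_k>0$, let $E_k$ be the set of all points $\gamma(s)$ with $s\in J_k$,
and put $r_k=2^{-k}\ell_k$. For $s\in J_k$ and $j>k$ we have
$|s-s_j|\le(1+j-k)\ell_k$. So \eqref{step} gives
\begin{equation}\label{tail}
d_\HH\big(\gamma(s),\gamma_{k,e_k}(s)\big)
\le\sum_{j>k}2^{1-j}(1+j-k)\ell_k=6r_k .
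\end{equation}
Each $\gamma_{k,e}$ is an isometric embedding of $\R$. Therefore
\begin{equation}\label{count}
N(E_k,7r_k)\lesssim2^k\,\#S_k\lesssim2^{(2n+1)k}.
\end{equation}

\emph{Step 2. Proof of Theorem \ref{t:high}(2) and Theorem \ref{t:gauge}(2).}

The second statement is the case $n=1$ of the first. Put
\[
a_k=\min\{1,\varphi(4^{-k})^{-1/(2n)}\},\qquad A_k=1+a_1+\dots+a_k .
\]
The sequence $a_k$ is nonincreasing, and $\sum_ka_k=\infty$ by hypothesis. By the
Abel--Dini theorem, $\sum_ka_k/A_k=\infty$ and $\sum_ka_k/A_k^{2n+1}<\infty$. Let
$\ell_k=a_k/A_k$ if this number is at least $2^{-k}$, and $\ell_k=0$ otherwise.
This sequence satisfies the requirements of Step 1. If $\ell_k>0$, then
$r_k\ge4^{-k}$, so $\varphi(r_k)\le a_k^{-2n}$.

For every $k_0\ge3$, the sets $E_k$ with $k\ge k_0$ and $\ell_k>0$ cover $E$. By
\eqref{count}, we obtain a cover of $E$ by balls of radii at most
$7\cdot2^{-k_0}$ whose $h$-sum is at most a constant times
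\[
\sum_{k\ge k_0,\ \ell_k>0}\ell_k^{2n+1}\varphi(r_k)
\le\sum_{k\ge k_0}\frac{a_k}{A_k^{2n+1}} .
\]
Letting $k_0\to\infty$ gives $\cH^h(E)=0$.\qed

\medskip
\emph{Step 3. Sharpness of Theorems \ref{t:cover} and \ref{t:max}.}

Let $n=1$ and $\ell_k=\min\{1,10/k\}$. It suffices to consider small $\delta$.
Put $L=\log_2\frac1\delta$ and let $L/2\le k\le3L/4$. Then
$4^{-k}\le\delta\le r_k$. The sum of $\ell_k$ over this range exceeds $2$, so the
corresponding sets $E_k$ cover $E$.

On $S^1$, the inequality $\varrho(e,e')\le1$ implies
$|e-e'|\le2|\omega(e,e')|\le\varrho(e,e')^2$. Write a point of $E_k$ as
$\gamma(s)=\gamma_{k,e_k}(s)\cdot(\zeta,t)$, with $s\in J_k$. Then
$|t|\le9r_k^2$ by \eqref{tail}, and
\[
|\zeta|=\Big|\sum_{j>k}(s-s_j)(e_j-e_{j-1})\Big|
\le\sum_{j>k}4^{1-j}\le2\delta .
\]
Hence $E_k$ lies within distance $2\delta$ of the union of the sets
\[
\{\gamma_{k,e}(s)\cdot(0,t):s\in J_k,\ |t|\le9r_k^2\},\qquad e\in S_k .
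\]
Two points of such a set are at distance at most $|s-s'|+2|t-t'|^{1/2}$. So each
set is covered by $O((\ell_k/\delta)(r_k/\delta)^2)$ balls of radius $\delta$.
Since $\#S_k\lesssim4^k$ and the metric is doubling,
$N(E_k,\delta)\lesssim\ell_k^3\delta^{-3}$. Summing over $k$, we get
\[
N(E,\delta)\lesssim\delta^{-3}L^{-2}.
\]
This completes the proof of Theorem \ref{t:cover}. The $\delta$-neighbourhood $A$
of $E$ satisfies $|A|\lesssim\delta L^{-2}$ and $M_\delta\chi_A\equiv1$, so the
factor in Theorem \ref{t:max} is optimal.\qed

\section{Proof of Theorem \ref{t:high}(1)}

The idea is to reverse the projection $P$, which is a twisted projection in the
sense of \cite{WZs}. Let $E\subset\HH^n$ be a Kakeya set, and let $\mathbf y$ be
the unit vector of the $y_1$-axis in $\R^{2n}$. Consider
\[
K=\{q\cdot(u\mathbf y,0):q\in E,\ u\in\R\}\subset\R^{2n+1}.
\]

\emph{Step 1. A lower bound for the Euclidean dimension of $K$.}

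Let $e\in S^{2n-1}$ have $x_1$-coordinate $b\ne0$, and choose $q=(z,t)$ with
$qI_e\subset E$. For each $u\in\R$, the map
$s\mapsto q\cdot(se,0)\cdot(u\mathbf y,0)$ is affine, with velocity
\[
\big(e,\ \tfrac12\omega(z,e)+\tfrac12bu\big).
\]
The last coordinate takes every real value as $u$ varies. So $K$ contains a unit
segment in every direction not parallel to the hyperplane $\{x_1=0\}$. A union of
$2n+1$ rotated copies of $K$ is therefore a Kakeya set in $\R^{2n+1}$, and $K$ has
Euclidean dimension at least $D_{2n+1}$.

\medskip
\emph{Step 2. An upper bound.}

Fix $R\ge1$ and let $V_R=\{(u\mathbf y,0):|u|\le R\}$. The function
$t-\frac12x_1y_1$ is invariant under right multiplication by $(u\mathbf y,0)$.
Hence, for $r\le1$,
\[
B(0,r)V_R\subset\big\{|x|\le r,\ |(y_2,\dots,y_n)|\le r,\ |y_1|\le R+1,\
|t-\tfrac12x_1y_1|\le r^2\big\}.
\]
This set is covered by $O_R(r^{-(2n-1)}r^{-2})$ Euclidean balls of radius $r^2$.
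Left translations by elements of $B(0,R+1)$ are affine maps with uniformly bounded
linear parts. So the same count holds for $B(q,r)V_R$ whenever $q\in B(0,R+1)$.

Let $\alpha$ exceed the Heisenberg Hausdorff dimension of $E$. Cover
$E\cap B(0,R)$ by balls $B(q_i,r_i)$ meeting it, with arbitrarily small radii and
$\sum_ir_i^\alpha\le1$. We obtain a cover of $(E\cap B(0,R))V_R$ by Euclidean
balls, for which the sum of the radii raised to the power $(\alpha+2n+1)/2$ is
\[
\lesssim_R\sum_ir_i^{-(2n+1)}r_i^{\alpha+2n+1}\le1 .
\]
Taking the union over $R\in\mathbb N$, we see that $K$ has Euclidean dimension at
most $(\alpha+2n+1)/2$. By Step 1, $\alpha\ge2D_{2n+1}-(2n+1)$, which proves the
theorem.\qed

\end{document}
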